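\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Qu}{\mathrm{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bs}{\mathbf{s}}
\numberwithin{equation}{section}

\begin{document}
\title[Quiver varieties and crystals of Dynkin and Euclidean quivers]{Nakajima quiver varieties and homological crystals for all Dynkin and acyclic Euclidean quivers}
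\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Qu$ be any Dynkin quiver, or any Euclidean quiver without oriented cycles. We express the crystal structure on the irreducible components of Lusztig's and Nakajima's Lagrangian quiver varieties through short exact sequences of $\Qu$-modules which end in a simple module. This gives a homological criterion for a component to contain a stable point, and a non-recursive rule for the Kashiwara operators on $B(\infty)$ and on every $B(\lambda)$. The results of Reineke, Schumann and Kus--Schumann for special Dynkin quivers are thereby extended to all orientations, to type $E_8$, and to all symmetric affine types.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mathfrak g$ be the symmetric Kac--Moody algebra attached to a quiver $\Qu$. The irreducible components of Lusztig's nilpotent varieties \cite{Lu91} form a crystal $B^g(\infty)$, which Kashiwara and Saito \cite{KS97} identified with $B(\infty)$. Saito \cite{Sai} proved that the components containing a stable point in the sense of Nakajima \cite{Na98} form a copy $B^g(\lambda)$ of the highest weight crystal $B(\lambda)$. If $\Qu$ is Dynkin or Euclidean, the components are labelled by $\Qu$-modules \cite{Lu91,Lu92,Ri98b}. One would like to read off from the label whether a component is stable, and where the Kashiwara operators send it.

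A Dynkin quiver is called \emph{special} if $\dim\Hom(B,S(i))\le1$ for every indecomposable module $B$ and every simple module $S(i)$. For such quivers Reineke \cite{R97} found a rule for the Kashiwara operators in terms of antichains in the Auslander--Reiten quiver, and Schumann \cite{Schu17} matched this rule with $B^g(\infty)$. Kus and Schumann \cite[Theorems 3 and 4]{KuS} treated $B^g(\lambda)$ in types $A$ and $D$. Their stability criterion requires the opposite quiver to be special, and their crystal isomorphism requires both $\Qu$ and its opposite to be special. No quiver of type $E_8$ is special.

The aim of this paper is to remove these hypotheses and to pass from finite to affine type. We replace antichains by a set $\cS_i(\Qu)$ of short exact sequences ending in $S(i)$. Theorem~\ref{stable} computes $\varepsilon_i$ and $\varepsilon_i^*$ as maxima over such sequences and so decides stability. Theorem~\ref{main} determines the Kashiwara operators. Outside the special case, the sequence which performs $\tilde f_i$ on $M$ need not maximize Reineke's function. It is characterized instead by a function which involves both $M$ and the result. For a Dynkin quiver the rule says that $\tilde f_iM=M+\xi$, where $\xi$ is the only element of $\cS_i(\Qu)$ such that $M+\xi$ is a module and $\xi$ maximizes
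\[
\eta\longmapsto\sum_B\,[B,\eta]\,\bigl(\mu_B(M)-\mu_{\tau B}(M+\xi)\bigr).
\]
The notation is explained in Section~\ref{defs}. For a Euclidean quiver there are correction terms coming from the homogeneous tubes.

Several other descriptions are known in finite type. The operators on Lusztig data can be computed recursively by braid moves. There are direct rules for simply braided words \cite{SST} and for all reduced words of type $A$ \cite{GKS}. Piecewise linear formulas for $\varepsilon_i$ and $\varepsilon_i^*$ follow from the trails of Berenstein and Zelevinsky \cite{BZ}, and formulas through subrepresentations appear in Fei's work \cite{Fei21}. So in Dynkin type Theorem~\ref{stable} is a new form and a new proof of a known kind of formula. Fei \cite{Fei23} also expresses crystal operators by generic ranks of morphisms over a Jacobian algebra, which can be computed by mutation. In affine type, multisegments describe the cyclically oriented quiver \cite{LTV}, and affine MV polytopes determine the operators implicitly through conditions on their $2$-faces \cite{BKT,MT}. To our knowledge, Theorem~\ref{main} is new for Dynkin quivers in general, and both theorems are new for acyclic Euclidean quivers.

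Following \cite{Schu17}, we use Ringel's description \cite{Ri98a} of modules over the preprojective algebra, in which $\varepsilon_i$ is the generic corank of a linear space of matrices. The main point is that this space has the same commutative and non-commutative rank. We prove this by a dimension count on the direct powers of a module, and the same count identifies the Kashiwara operators. The idea of obtaining a min-max formula from direct powers is familiar from Crawley-Boevey's work \cite{CB96}. We use it in the form given in \cite{FR,IQS}.

The paper has the following structure. Section~\ref{back} fixes notation for modules and for spaces of matrices, and Section~\ref{geom} reviews the geometric crystals. The two theorems are stated and proved in Section~\ref{hom}. In Section~\ref{appl} we turn the Dynkin rule into a procedure on the Auslander--Reiten quiver, and we show how the operators act on the homogeneous tubes in the Euclidean case.

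\section{Background and Notation}\label{back}

\subsection{}\label{cancel}
Throughout, $\Qu$ is a connected Dynkin or Euclidean quiver without oriented cycles, with vertex set $I$ and opposite quiver $\Qu^*$. A module is a finite dimensional $\CC\Qu$-module. We write $S(i)$ and $P(i)$ for the simple and the indecomposable projective module at $i$, and $e_i$ for the dimension vector of $S(i)$. The symbol $\tau$ denotes the Auslander--Reiten translation, and $\mu_B(M)$ is the multiplicity of an indecomposable $B$ as a summand of $M$. We put
\[
[A,B]=\dim\Hom(A,B),\qquad\text{so that}\qquad \dim\Ext^1(A,B)=[\tau^{-1}B,A].
\]

For an indecomposable $R$, a morphism $f:A\to B$ induces a linear map
\[
f_R:\Hom(R,A)/\rad(R,A)\longrightarrow\Hom(R,B)/\rad(R,B)
\]
between spaces of dimensions $\mu_R(A)$ and $\mu_R(B)$. The morphism $f$ is \emph{radical} if $f_R=0$ for all $R$. A morphism $g:V\to S$ is \emph{right minimal} if it kills no non-zero summand of $V$, or equivalently if the inclusion of its kernel is radical. Every morphism has the form $(0,g):W\oplus V\to S$ with $g$ right minimal.

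\begin{lem}
If there is an injection $\iota:U\oplus X\to V\oplus X$, then there is an injection $U\to V$. If $\iota$ is radical, the latter can be chosen radical.
\end{lem}
\begin{proof}
Write $\iota$ as a matrix $(\iota_{kl})$. For general $z\in\CC$, adding $z\,\mathrm{id}_X$ to $\iota_{22}$ preserves injectivity and makes this entry invertible. Then $\iota_{11}-\iota_{12}(\iota_{22}+z)^{-1}\iota_{21}$ is the required map.
\end{proof}

\subsection{}\label{tubes}
Suppose that $\Qu$ is Euclidean; see \cite{Ri84} for the following facts. An indecomposable module is preprojective, regular or preinjective, and there are no non-zero morphisms from a later to an earlier one of these classes. The regular indecomposables form pairwise orthogonal tubes. The tubes of rank one are called \emph{homogeneous}. They are indexed by a dense open subset $C\subseteq\mathbb P^1$. The tube at $t\in C$ consists of modules $R_t[a]$, $a\ge1$, which depend algebraically on $t$ and satisfy
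\[
\tau R_t[a]\cong R_t[a],\qquad [R_t[a],R_{t'}[b]]=\delta_{t,t'}\min(a,b).
\]
We put $R_t[0]=0$. If $X$ is any other indecomposable, then $[X,R_t[a]]$ and $[R_t[a],X]$ do not depend on $t$. We write $\cH(M)$ for the set of isomorphism classes of homogeneous indecomposable summands of $M$.

Suppose that finitely many modules meet, altogether, the homogeneous tubes at $t_1,\dots,t_m$. To \emph{move} these modules is to replace $(t_1,\dots,t_m)$ by another tuple of distinct points of $C$, in all of the modules at once. The possible positions form an irreducible variety. The spaces $\Hom(A,B)$ have constant dimension under moving and hence form vector bundles over this variety. The spaces $\rad(A,B)$ form subbundles, being the kernels of the trace pairing with $\Hom(B,A)$. Thus the existence of a radical injection $A\to B$ is an open condition on the position.

\begin{defi}
A module $M$ is \emph{admissible} if it satisfies the following two conditions.
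\begin{enumerate}
\item Counted with multiplicity, $M$ has at most one indecomposable summand in each homogeneous tube.
\item If $B$ lies in a tube of rank $n>1$, then not all of $B,\tau B,\dots,\tau^{n-1}B$ are summands of $M$.
\end{enumerate}
We write $[M]$ for the class of $M$ up to isomorphism and moving.
\end{defi}

Such a class consists of a module without homogeneous summands which satisfies (2), together with the partition formed by the lengths $a$ of the summands $R_t[a]$. If $\Qu$ is Dynkin, then every module is admissible, $\cH(M)$ is empty, and moving does nothing.

\subsection{}
Let $A,B,L$ be finite dimensional vector spaces with a bilinear map $A\times L\to B$, $(\psi,\theta)\mapsto\psi\theta$. Put $\ann\theta=\{\psi\in A:\psi\theta=0\}$ and
\[
c(L)=\min_{\theta\in L}\dim\ann\theta,\qquad \Delta(L)=\max_{K\subseteq A}\,(\dim K-\dim KL).
\]
Here $K$ runs over the subspaces of $A$, and $KL$ is the span of the products. Clearly $0\le\Delta(L)\le c(L)$. The second inequality can be strict, as the skew-symmetric $3\times3$ matrices show. Let $L^{(r)}=L\otimes\Mat_r(\CC)$ act from $A^r$ to $B^r$. The next result combines two descriptions of the non-commutative rank; see also \cite[Section 1.2]{DM}.

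\begin{thm}[\cite{FR,IQS}]\label{ncrank}
We have $c(L^{(r)})\ge r\Delta(L)$ for every $r\ge1$, and equality holds for some $r$. \qed
\end{thm}

\section{Geometric realizations of the crystals}\label{geom}

\subsection{}
Let $\Pi$ be the preprojective algebra of $\Qu$, and let $\Lambda(v)$ be the variety of nilpotent $\Pi$-modules of dimension vector $v$. It is a Lagrangian subvariety of the cotangent bundle of the representation space $\Rep_v(\Qu)$, stable under $G_v=\prod_iGL_{v_i}$. The bundle projection restricts a $\Pi$-module to $\Qu$.

For an admissible $M$ of dimension vector $v$, let $\cO_M\subseteq\Rep_v(\Qu)$ be its orbit. The modules in the class $[M]$ form a smooth irreducible locally closed subset $\cO_{[M]}$ of dimension $\dim\cO_M+|\cH(M)|$. Let $X_M$ be the closure of its conormal bundle.

\begin{thm}[{\cite[Proposition 14.2]{Lu91}, \cite{Lu92,Ri98b}; see \cite[Section 4.2]{He}}]\label{components}
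The map $[M]\mapsto X_M$ is a bijection from the classes of admissible modules of dimension vector $v$ to the irreducible components of $\Lambda(v)$. \qed
\end{thm}

\subsection{}\label{kernel}
For a $\Pi$-module $x$ put $\varepsilon_i(x)=\dim\Hom_\Pi(x,S(i))$ and $\varepsilon_i^*(x)=\dim\Hom_\Pi(S(i),x)$. For a component $X$, the numbers $\varepsilon_i(X)$ and $\varepsilon_i^*(X)$ are the generic, hence minimal, values on $X$. Let $\Lambda(v)_{i,c}$ be the locus where $\varepsilon_i=c$.

Passing to the smallest submodule whose quotient is a power of $S(i)$ gives a bijection between the components of $\Lambda(v)$ with $\varepsilon_i=c$ and those of $\Lambda(v-ce_i)$ with $\varepsilon_i=0$. The operators $\tilde e_i$ and $\tilde f_i$ lower and raise $c$ by one and keep the image under this bijection fixed. With $\wt X=-\sum_jv_j\alpha_j$ this defines the crystal $B^g(\infty)\cong B(\infty)$ of \cite[Section 5]{KS97}. We need the following standard reformulation (compare \cite[Section 4.3]{BKT}).

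\begin{lem}
Let $c=\varepsilon_i(X)>0$, and let $\Omega\subseteq\tilde e_iX$ be a dense open subset stable under base change. Then $\ker\psi\in\Omega$ for a general pair $(x,\psi)$ with $x\in X\cap\Lambda(v)_{i,c}$ and $0\ne\psi\in\Hom_\Pi(x,S(i))$.
\end{lem}
\begin{proof}
Consider the triples consisting of $x\in\Lambda(v)_{i,c}$, $y\in\Lambda(v-e_i)_{i,c-1}$ and an injection $y\to x$. Over $x$ they form a bundle whose fibre is a principal $G_{v-e_i}$-bundle over $\mathbb P^{c-1}$. Given $y$ and the underlying linear injection, $x$ is determined by its values on one additional vector at $i$. The preprojective relation says that these values lie in the kernel of the sum of the maps of $y$ ending at $i$, and this kernel has constant dimension. So both projections are open with irreducible fibres, and they induce a bijection of components. This bijection is $\tilde e_i$, because $x$ and $y$ have the same smallest submodule with quotient a power of $S(i)$.
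\end{proof}

\subsection{}\label{general}
By \cite{Ri98a}, the $\Pi$-module structures extending a $\Qu$-module $N$ form the vector space $\Hom(\tau^{-1}N,N)$, and
\[
\Hom_\Pi\bigl((N,\theta),S(i)\bigr)=\{\psi\in\Hom(N,S(i)):\psi\theta=0\}.
\]
Fix $i$ and write $S=S(i)$. For admissible $N$ put
\[
L_N=\{\theta\in\Hom(\tau^{-1}N,N):\theta_R=0\text{ for all }R\in\cH(N)\}.
\]
This space acts by composition from $\Hom(N,S)$ to $\Hom(\tau^{-1}N,S)$. We identify $L_N^{(r)}$ with the subspace of $\Hom(\tau^{-1}N^r,N^r)$ defined by the same conditions. Put $c_r=c(L_N^{(r)})$ and
\[
Z_r=\{(\theta,P):\theta\in L_N^{(r)},\ \dim\ann\theta=c_r,\ P\subseteq\ann\theta,\ \dim P=r\}.
\]
If $c_r\ge r$, then $Z_r$ is irreducible of dimension $\dim L_N^{(r)}+r(c_r-r)$.

\begin{lem}
For a dense open set of positions of $N$, we have $c_1=\varepsilon_i(X_N)$. Moreover, if $c_1>0$, then for general $(\theta,\CC\psi)\in Z_1$ the $\Qu$-module $\ker\psi$ is admissible and $X_{\ker\psi}=\tilde e_iX_N$.
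\end{lem}
We call $N$ \emph{general} if its position lies in this set.
\begin{proof}
Let $(N,\theta)$ be nilpotent and $R\in\cH(N)$. If $N'$ is the preinjective part of $N$, then $N'$ and $N'\oplus R$ are $\Pi$-submodules, so $R$ underlies a subquotient. If $\theta_R\ne0$, the structure map of this subquotient is invertible. It then has no non-zero map to any $S(j)$, which contradicts nilpotency. Hence the fibre of $X_N$ over $N$ is a closed subset of $L_N$. Its dimension is at least
\[
\dim\Rep_v(\Qu)-\dim\cO_{[N]}=[\tau^{-1}N,N]-|\cH(N)|=\dim L_N,
\]
so the fibre equals $L_N$. A dense open subset of $X_N$ meets the general fibre, and the same holds for the variety of pairs in Lemma~\ref{kernel}. The claims follow from that lemma, where $\Omega$ is chosen to lie over the stratum which labels $\tilde e_iX_N$.
\end{proof}

\subsection{}
Let $\lambda$ be a dominant integral weight. A pair $(x,t)$, with $x\in\Lambda(v)$ and linear maps $t_j:\CC^{v_j}\to\CC^{\lambda(h_j)}$, is \emph{stable} if every $t_j$ is injective on the $S(j)$-socle of $x$. The quotient of the set of stable pairs by $G_v$ is Nakajima's Lagrangian variety $\mathfrak L(v,\lambda)$. Let $Y^\lambda_M$ be the part of it where $x\in X_M$. The non-empty $Y^\lambda_M$ are the irreducible components, and the definition of stability gives
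\begin{equation}\label{socle}
Y_M^\lambda\neq\emptyset\iff\varepsilon_j^*(X_M)\le\lambda(h_j)\ \text{ for all }j\in I.
\end{equation}

\begin{thm}[{\cite[Lemma 4.6.3, Theorem 4.6.4]{Sai}}]\label{saito}
The components of the varieties $\mathfrak L(v,\lambda)$ form a crystal $B^g(\lambda)\cong B(\lambda)$. The map $Y_M^\lambda\mapsto X_M$ commutes with all $\tilde e_i$, preserves $\varepsilon_i$ and lowers weights by $\lambda$. It identifies $B^g(\lambda)$ with a full subgraph of $B^g(\infty)$. \qed
\end{thm}

\section{Crystals via short exact sequences}\label{hom}

\subsection{}\label{defs}
We now define the homological crystals.

\begin{defi}
Let $\cS_i(\Qu)$ be the set of pairs $\eta=(U,V)$ of isomorphism classes of modules such that there is an exact sequence
\[
0\longrightarrow U\overset{\iota}{\longrightarrow}V\longrightarrow S(i)\longrightarrow0
\]
with $\iota$ radical, and such that every common indecomposable summand of $U$ and $V$ is homogeneous. Put $[X,\eta]=[X,V]-[X,U]$. For admissible $M$ define
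\[
F_i(M,\eta)=[M,\eta]-[\tau^{-1}M,\eta]+\sum_{R\in\cH(M)}\mu_R(V).
\]
\end{defi}

Note that $0\le[X,\eta]\le[X,S(i)]$. Dually, $\cS_i^\vee(\Qu)$ consists of the pairs $\eta=(U,V)$ which arise from exact sequences $0\to S(i)\to V\to U\to0$ with $V\to U$ radical, under the same condition on common summands. For these we put
\[
F_i^\vee(M,\eta)=[V,M]-[U,M]-[V,\tau M]+[U,\tau M]+\sum_{R\in\cH(M)}\mu_R(V).
\]

\begin{defi}
An \emph{$i$-step} from $M$ to $N$ is a pair $(W,\xi)$, where $\xi=(U,V)\in\cS_i(\Qu)$ and both $M=W\oplus U$ and $N=W\oplus V$ are admissible. For $\eta\in\cS_i(\Qu)$ put
\[
F_i(W,\xi,\eta)=F_i(W,\eta)+[U,\eta]-[\tau^{-1}V,\eta].
\]
Let $e(\xi)$ be the number of homogeneous tubes in which $U$ and $V$ differ. The step is \emph{balanced} if
\[
F_i(W,\xi,\eta)\le F_i(W,\xi,\xi)+e(\xi)\qquad\text{for all }\eta\in\cS_i(\Qu).
\]
\end{defi}

We denote the right hand side by $\gamma(W,\xi)$. Since $V$ does not meet the homogeneous tubes met by $W$, we have
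\begin{equation}\label{gamma}
\gamma(W,\xi)=[M,N]-[M,M]-[\tau^{-1}N,N]+[\tau^{-1}N,M]+e(\xi).
\end{equation}

Let $B^h(\infty)$ be the coloured graph whose vertices are the classes of admissible modules, with an $i$-arrow $[M]\to[N]$ whenever there is a balanced $i$-step from $M$ to $N$. We equip it with
\[
\wt[M]=-\sum_j(\underline{\dim}\,M)_j\,\alpha_j,\qquad \varepsilon_i[M]=\max_{\eta\in\cS_i(\Qu)}F_i(M,\eta),\qquad \varphi_i=\varepsilon_i+\wt(h_i).
\]
Let $B^h(\lambda)$ be the full subgraph on the classes which satisfy condition (ii) below, with $\lambda$ added to all weights.

\subsection{}
The following two theorems are our main results. In both, $\Qu$ is an arbitrary Dynkin quiver or an arbitrary Euclidean quiver without oriented cycles.

\begin{thm}\label{stable}
For every admissible module $M$ and every $i\in I$ we have
\[
\varepsilon_i(X_M)=\max_{\eta\in\cS_i(\Qu)}F_i(M,\eta),\qquad
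\varepsilon_i^*(X_M)=\max_{\eta\in\cS_i^\vee(\Qu)}F_i^\vee(M,\eta).
\]
For a dominant integral weight $\lambda$ the following are therefore equivalent.
\begin{itemize}
\item[(i)] $Y_M^\lambda\ne\emptyset$.
\item[(ii)] $F_i^\vee(M,\eta)\le\lambda(h_i)$ for all $i\in I$ and all $\eta\in\cS_i^\vee(\Qu)$.
\end{itemize}
\end{thm}

\begin{thm}\label{main}
If there is a balanced $i$-step from $M$ to $N$, then $\tilde f_iX_M=X_N$. Every $i$-arrow of $B^g(\infty)$ arises from a balanced $i$-step, and this step is unique up to moving. Consequently $B^h(\infty)$ and $B^h(\lambda)$ are crystals, and the horizontal maps $X_M\mapsto[M]$ and $Y_M^\lambda\mapsto[M]$ in the commutative diagram
\[
\begin{CD}
B^g(\infty)@>>>B^h(\infty)\\
@AAA @AAA\\
B^g(\lambda)@>>>B^h(\lambda)
\end{CD}
\]
are isomorphisms of crystals.
\end{thm}

The proofs occupy the rest of this section. We fix $i$ and write $S=S(i)$.

\subsection{}\label{maximum}
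We first interpret the maxima. Let $W,U,V$ be any modules such that $M=W\oplus U$ and $N=W\oplus V$ are admissible. The formula defining $F_i(W,(U,V),\eta)$ makes sense in this generality. Put
\[
L(W,U,V)=\{\phi\in\Hom(\tau^{-1}N,M):\phi_R=0\text{ for all }R\in\cH(W)\}.
\]
This space acts from $\Hom(M,S)$ to $\Hom(\tau^{-1}N,S)$. For $U=V=0$ we recover $L_W$ and $F_i(W,\eta)$.

\begin{lem}
We have
\[
\Delta(L(W,U,V))=\max_{\eta\in\cS_i(\Qu)}F_i(W,(U,V),\eta),
\]
and this number does not change when $W,U,V$ are moved.
\end{lem}
\begin{proof}
Write $\tau^{-1}N=N'\oplus\bigoplus_{R\in\cH(W)}R$. Then
\[
L:=L(W,U,V)=\Hom(N',M)\oplus\bigoplus_{R\in\cH(W)}\rad(R,M).
\]
Let $g:V'\to S$ be a right minimal epimorphism with kernel $U'$, and let $\eta=(U',V')$. Put $G(X)=g\Hom(X,V')$ and $G^\circ(R)=g\rad(R,V')$. Then $\dim G(X)=[X,\eta]$. Since $U'\to V'$ is radical, we also have $\dim G^\circ(R)=[R,\eta]-\mu_R(V')$. Therefore
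\begin{equation}\label{FG}
F_i(W,(U,V),\eta)=\dim G(M)-\dim\Bigl(G(N')\oplus\bigoplus_{R\in\cH(W)}G^\circ(R)\Bigr).
\end{equation}
The space in brackets contains $G(M)L$, so \eqref{FG} is at most $\Delta(L)$.

Conversely, let $K\subseteq\Hom(M,S)$ be a subspace. Take for $g$ the right minimal part of the epimorphism $(M\otimes K)\oplus P(i)\to S$ given by evaluation and the projective cover. Then $K\subseteq G(M)$. As $\tau^{-1}N$ has no projective summand, $\Hom(\tau^{-1}N,P(i))=0$. Hence $G(N')=K\Hom(N',M)$ and $G^\circ(R)=K\rad(R,M)$, and the space in brackets equals $KL$. Thus \eqref{FG} is at least $\dim K-\dim KL$. By Lemma~\ref{cancel} we may cancel the common non-homogeneous summands of $U'$ and $V'$. This produces an element of $\cS_i(\Qu)$ with the same value, and the formula follows.

Let $k$ be the maximum at one position, attained at $\eta$. Move $\eta$ together with $W,U,V$. The value of $F_i$ is unchanged, and $\eta$ stays in $\cS_i(\Qu)$ on a non-empty open set of positions. So $\Delta(L)\ge k$ on a dense set of positions of $W,U,V$. But the condition $\Delta(L)\ge k$ is closed, since it asks for a point in a closed subset of a union of Grassmann bundles. It therefore holds at every position. The initial position was arbitrary, so $\Delta(L)$ is constant.
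\end{proof}

\begin{rem}
The proof shows that the maximum is attained at a pair whose second entry $V'$ has all its indecomposable summands among those of $M\oplus P(i)$. Moreover $\mu_B(V')\le[B,S]$ for all $B$. Up to moving there are only finitely many such pairs, and only finitely many steps from or to a given class. So both theorems involve finitely many inequalities for each $M$, also in the Euclidean case.
\end{rem}

\subsection{}\label{count}
Fix an $i$-step $(W,\xi)$ from $M$ to $N$, with $\xi=(U,V)$, and put $\gamma=\gamma(W,\xi)$. Let $H$ be the sum of those homogeneous summands of $U$ whose tubes are not met by $N$, and let $p$ be their number. We call these summands \emph{free}. With $q=|\cH(U)\cap\cH(V)|$ we have
\begin{equation}\label{e}
e(\xi)=p-q+|\cH(V)|.
\end{equation}
Moving the free summands while keeping $N$ fixed gives modules $M_s=W\oplus U_s$, where $s$ runs through a dense open subset $T\subseteq C^p$. If $p=0$, then $T$ is a point. For $\bs=(s_1,\dots,s_r)\in T^r$ put $M_\bs=M_{s_1}\oplus\dots\oplus M_{s_r}$.

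Let $E_r$ be the set of pairs $(\bs,\iota)$, where $\bs\in T^r$ and $\iota:M_\bs\to N^r$ is an injection such that
\begin{equation}\label{iota}
\iota_R=0\ \text{ for }R\in\cH(V),\qquad \iota_R\text{ is invertible for }R\in\cH(W).
\end{equation}
It is an open subset of a vector bundle of rank $r^2([M,N]-q)$ over $T^r$. It is non-empty because $\xi\in\cS_i(\Qu)$. The cokernel of $\iota$ has dimension vector $re_i$ and so is isomorphic to $S^r$. Hence
\[
P_\iota=\{\psi\in\Hom(N^r,S):\psi\iota=0\}
\]
has dimension $r$, and it determines the image of $\iota$. Define
\[
\cI_r=\{(\theta,P_\iota):(\bs,\iota)\in E_r,\ \theta\in L_N^{(r)},\ P_\iota\theta=0\},
\]
and let $k_r$ be the minimum of $\dim\ann\theta$ on $\cI_r$. Recall $c_r$ and $Z_r$ from Section~\ref{general}.

\begin{prop}
The following hold.
\begin{enumerate}
\item We have $k_r\ge r(\gamma+1)$. In the case of equality, $c_r=k_r$ and $\cI_r$ contains a dense open subset of $Z_r$.
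\item If $Z_1\neq\emptyset$ and $\cI_1$ contains a dense subset of $Z_1$, then $c_1=k_1=\gamma+1$.
\item For every $(s,\iota)\in E_1$, the space $L_\iota=\{\theta\in L_N:P_\iota\theta=0\}$ satisfies
\[
\Delta(L_\iota)=1+\max_{\eta\in\cS_i(\Qu)}F_i(W,\xi,\eta).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Consider the map $(\bs,\iota)\mapsto P_\iota$ on $E_r$. Only finitely many $\bs'$ satisfy $M_{\bs'}\cong M_\bs$, so the fibre through $(\bs,\iota)$ has dimension $[M_\bs,M_\bs]$. For general $\bs$ the $rp$ free summands lie in distinct tubes, and then
\[
[M_\bs,M_\bs]=r^2[M,M]-(r^2-r)[H,H].
\]
Since $[H,H]\ge p$, the image of the map has dimension
\begin{equation}\label{base}
rp+r^2\bigl([M,N]-q-[M,M]\bigr)+(r^2-r)[H,H]\ \ge\ r^2\bigl(p-q+[M,N]-[M,M]\bigr),
\end{equation}
with equality for $r=1$.

The condition $P_\iota\theta=0$ means that $\theta=\iota\phi$ for a unique $\phi:\tau^{-1}N^r\to M_\bs$. We have $\theta_R=\iota_R\phi_R$. So by \eqref{iota}, $\theta$ lies in $L_N^{(r)}$ if and only if $\phi_R=0$ for all $R\in\cH(W)$. These $\theta$ form a vector space of dimension
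\begin{equation}\label{fibre}
r^2\bigl([\tau^{-1}N,M]-|\cH(W)|\bigr),
\end{equation}
which does not depend on $(\bs,\iota)$. Thus $\cI_r$ is the image of a vector bundle over $E_r$, and it is irreducible and constructible. Furthermore
\[
\dim L_N^{(r)}=r^2\bigl([\tau^{-1}N,N]-|\cH(W)|-|\cH(V)|\bigr).
\]
Adding \eqref{base} and \eqref{fibre}, and using \eqref{gamma} and \eqref{e}, we obtain
\begin{equation}\label{lower}
\dim\cI_r\ge\dim L_N^{(r)}+r^2\gamma,\qquad\text{with equality for }r=1.
\end{equation}

On the other hand, $\dim\ann\theta=k_r$ on a dense open subset of $\cI_r$. This subset lies in a Grassmann bundle with fibres of dimension $r(k_r-r)$ over the locus $\{\dim\ann\theta=k_r\}$ in $L_N^{(r)}$. That locus has positive codimension unless $k_r=c_r$, in which case the bundle is $Z_r$. Hence
\[
\dim\cI_r\le\dim L_N^{(r)}+r(k_r-r),
\]
with equality exactly when $k_r=c_r$ and $\cI_r$ contains a dense subset of $Z_r$. Comparing with \eqref{lower} proves (1) and (2).

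For $r=1$ the second paragraph shows that $L_\iota=\iota\,L(W,U_s,V)$. Since $\Ext^1(S,S)=0$, the restriction map $\Hom(N,S)\to\Hom(M_s,S)$ is surjective. Its kernel is the line $P_\iota$, which is killed by $L_\iota$. Therefore $\Delta(L_\iota)=1+\Delta(L(W,U_s,V))$, and (3) follows from Lemma~\ref{maximum}.
\end{proof}

\subsection{}\label{generic}
We apply this count to the step which describes a generic kernel.

\begin{prop}
Let $N$ be admissible and general, and suppose that $c=\varepsilon_i(X_N)>0$. Then there is a balanced $i$-step from some module $M$ to $N$ such that $X_M=\tilde e_iX_N$ and such that, for every $r\ge1$, we have $c_r=rc$ and $\cI_r$ contains a dense open subset of $Z_r$.
\end{prop}
\begin{proof}
By Lemma~\ref{general}, $c_1=c$, and for general $(\theta,\CC\psi)\in Z_1$ the module $M=\ker\psi$ is admissible with $X_M=\tilde e_iX_N$. Write $\psi=(0,g)$ on $N=W\oplus V$ with $g$ right minimal, and let $U=\ker g$. Then $M=W\oplus U$, and the inclusion $M\to N$ satisfies \eqref{iota}. By Lemma~\ref{cancel} we can transfer the common non-homogeneous summands of $U$ and $V$ to $W$. This does not change $M$, $\cH(W)$ or $\cH(V)$. We obtain an $i$-step whose set $\cI_1$ contains $(\theta,\CC\psi)$.

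Up to the position of the free summands there are only finitely many steps to $N$. So for one of the steps just obtained, $\cI_1$ contains a dense subset of $Z_1$. By Proposition~\ref{count}(2), this step satisfies $\gamma+1=c$.

Choose $(s,\iota)\in E_1$ and $\theta\in L_\iota$ with $\dim\ann\theta=c$. Then $\Delta(L_\iota)\le c=\gamma+1$, so the step is balanced by Proposition~\ref{count}(3). The direct sum of $r$ copies of $(\theta,P_\iota)$ lies in $\cI_r$, whence $k_r\le rc=r(\gamma+1)$. The remaining claims now follow from Proposition~\ref{count}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $N$ be a general module in the class $[M]$, and let $c=\varepsilon_i(X_N)=c(L_N)$. If $c=0$, then $\Delta(L_N)=0$. If $c>0$, then $c(L_N^{(r)})=rc$ for all $r$ by Proposition~\ref{generic}, and Theorem~\ref{ncrank} gives $\Delta(L_N)=c$. In both cases Lemma~\ref{maximum} yields
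\[
\varepsilon_i(X_M)=\Delta(L_N)=\Delta(L_M)=\max_{\eta}F_i(M,\eta).
\]

Let $\mathcal D=\Hom_\CC(-,\CC)$. Transposing all linear maps is an automorphism of $\Lambda(v)$ which exchanges $\varepsilon_i$ and $\varepsilon_i^*$. It takes a point with restriction $M$ to $\Qu$ to a point with restriction $\mathcal DM$ to $\Qu^*$. So it maps $X_M$ to the component labelled by the admissible $\Qu^*$-module $\mathcal DM$. The duality $\mathcal D$ identifies $\cS_i^\vee(\Qu)$ with $\cS_i(\Qu^*)$, and $\mathcal D\tau=\tau^{-1}\mathcal D$ gives $F_i^\vee(M,\eta)=F_i(\mathcal DM,\mathcal D\eta)$. The formula for $\varepsilon_i^*$ is therefore the formula for $\varepsilon_i$ applied to $\Qu^*$. The equivalence of (i) and (ii) follows from \eqref{socle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{generic}, every $i$-arrow of $B^g(\infty)$ arises from a balanced step.

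Conversely, let $(W,\xi)$ be a balanced step from $M$ to $N$, with $\xi=(U,V)$. Being a step is an open condition on the position. Being balanced does not depend on the position, by Lemma~\ref{maximum} and \eqref{gamma}. After moving we may thus assume that $N$ is general.

Choose $(s,\iota)\in E_1$. By Proposition~\ref{count}(3) we have $\Delta(L_\iota)\le\gamma+1$. By Theorem~\ref{ncrank} there are $r\ge1$ and $\theta\in L_\iota^{(r)}$ with $\dim\ann\theta\le r(\gamma+1)$. Since $(\theta,P_{\iota^{\oplus r}})\in\cI_r$, equality holds in Proposition~\ref{count}(1). Hence $c_r=k_r\ge r$, and $\cI_r$ contains a dense open subset of $Z_r$. From $c_r\le rc_1$ we get $\varepsilon_i(X_N)=c_1>0$.

Let $(W',(U',V'))$ be the step from $M'$ to $N$ provided by Proposition~\ref{generic}. Its set $\cI_r'$ also contains a dense open subset of $Z_r$, so $\cI_r$ and $\cI'_r$ meet. This gives injections $M_\bs\to N^r$ and $M'_{\bs'}\to N^r$ with the same image, each satisfying its own version of \eqref{iota}. By the Krull--Schmidt theorem, $M$ and $M'$ agree up to the position of their free summands. In particular $X_M=X_{M'}=\tilde e_iX_N$.

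By \eqref{iota} the common image also shows that $\cH(V)=\cH(V')$. A step is determined by $M$, $N$ and $\cH(V)$. Indeed, the homogeneous summands of $W$ are those in $\cH(N)\setminus\cH(V)$, and the rest of $W$ is the largest common summand of $M$ and $N$ without homogeneous summands. So the two steps agree up to moving. Any two balanced steps which end in the same class can be moved so that they end in the same general module. This proves uniqueness.

Together with Theorems~\ref{components} and~\ref{stable}, this shows that $X_M\mapsto[M]$ preserves the coloured graph, the weight and the functions $\varepsilon_i$ and $\varphi_i$. By Theorems~\ref{saito} and~\ref{stable} it restricts to an isomorphism $B^g(\lambda)\to B^h(\lambda)$.
\end{proof}

\section{Applications to Dynkin quivers and affine crystals}\label{appl}

\subsection{}\label{mesh}
Let $\Qu$ be Dynkin. We regard modules as elements of the free abelian group on the vertices of the Auslander--Reiten quiver. The entries of a pair $(U,V)\in\cS_i(\Qu)$ have no common summand, so the pair may be identified with $V-U$. For a non-projective indecomposable $B$ with almost split sequence $0\to\tau B\to E_B\to B\to0$, put $\rho_B=B+\tau B-E_B$. Then $[X,\rho_B]=\delta_{X,B}$ for every indecomposable $X$. The following procedure resembles the Frenkel--Mukhin algorithm \cite{FM}.

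\begin{prop}
The set $\cS_i(\Qu)$ is finite. It is the smallest set which contains $S(i)$ and which contains $\eta-\rho_B$ whenever it contains $\eta$ and $B$ is a non-projective indecomposable with positive coefficient in $\eta$.
\end{prop}
\begin{proof}
By Lemma~\ref{cancel}, $\cS_i(\Qu)$ consists of the differences $V-U$ for all exact sequences $0\to U\to V\to S(i)\to0$. Let $\eta=V-U$, where $U$ and $V$ have no common summand.

Suppose that $V=V_1\oplus B$ with $B$ non-projective. The kernel of the composite $V_1\oplus E_B\to V\to S(i)$ is the pullback of the almost split sequence along $U\to B$. This map is not a split epimorphism, so the kernel is $U\oplus\tau B$. Hence $\eta-\rho_B\in\cS_i(\Qu)$.

Conversely, suppose that $\eta\ne S(i)$. Then $U\ne0$, and $U$ has no injective summand. We can therefore write $U=U_1\oplus\tau B$, where $B$ is not a summand of $U$. The map $\tau B\to V$ is not a split monomorphism, so it extends to $E_B$. Together with $E_B\to B$ this gives an injection $U_1\oplus E_B\to V\oplus B$. Thus $\eta+\rho_B$ lies in $\cS_i(\Qu)$, and $B$ has positive coefficient in it. The sum $\sum_X[X,\eta]$ over all indecomposables has increased by one, and it is bounded by $\sum_X[X,S(i)]$. By induction, $\eta$ is reached from $S(i)$ in a bounded number of steps. This also proves finiteness.
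\end{proof}

Each subtraction of $\rho_B$ lowers $[B,\eta]$ by one and leaves the other numbers $[X,\eta]$ unchanged. So all ingredients of the next statement can be read off from the Auslander--Reiten quiver. We put $\mu_{\tau B}=0$ for projective $B$.

\begin{cor}
Let $\Qu$ be any Dynkin quiver and $M$ a module. Then
\[
\varepsilon_i(X_M)=\max_{\eta\in\cS_i(\Qu)}\sum_B\,[B,\eta]\bigl(\mu_B(M)-\mu_{\tau B}(M)\bigr).
\]
There is exactly one $\xi\in\cS_i(\Qu)$ such that $M+\xi$ has non-negative coefficients and $\xi$ maximizes the function
\[
\eta\longmapsto\sum_B\,[B,\eta]\bigl(\mu_B(M)-\mu_{\tau B}(M+\xi)\bigr)
\]
on $\cS_i(\Qu)$. For this $\xi$ we have $\tilde f_iX_M=X_{M+\xi}$.
\end{cor}
\begin{proof}
There are no homogeneous modules, so $e(\xi)=0$ and $F_i(W,\xi,\eta)=[M,\eta]-[\tau^{-1}(M+\xi),\eta]$. Now apply Theorems~\ref{stable} and~\ref{main}.
\end{proof}

If $\Qu$ is special, the coefficients $[B,\eta]$ are $0$ or $1$, as in Reineke's formula. By \cite[Theorem 3.26]{Schu17}, our $B^h(\infty)$ is then Reineke's crystal. If $\Qu^*$ is special as well, our $B^h(\lambda)$ is the crystal of \cite{KuS}. The next example shows why the function has to depend on $\xi$ in general.

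\begin{ex}
Let $\Qu$ be of type $D_4$ with arrows $0\to1,2,3$. Let $M=P(0)$, and let $X=\tau^{-1}M$, which has dimension vector $(2;1,1,1)$. Then $\xi=X-M$ lies in $\cS_0(\Qu)$, and $\tau^{-1}X=S(0)$. The function in the corollary is $\eta\mapsto1-[S(0),\eta]$. It takes its maximal value $1$ at $\xi$, so $\tilde f_0[M]=[X]$. On the other hand $F_0(M,\eta)=1-[X,\eta]$. This has maximum $1$, but it vanishes at $\xi$.
\end{ex}

\subsection{}
Now let $\Qu$ be Euclidean. The rule restricts how the partition attached to a component can change.

\begin{cor}
Let $(W,(U,V))$ be a balanced step, and let $R_t[a]$ and $R_t[b]$, with $a,b\ge0$, be the parts of $U$ and $V$ in a homogeneous tube. Then $|a-b|\le1$. In particular, a Kashiwara operator changes each part of the partition by at most one, where parts equal to zero are allowed.
\end{cor}
\begin{proof}
Put $\xi=(U,V)$. Suppose that $m=|a-b|>0$, and let $l=\max(a,b)$. Consider the exact sequence
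\[
0\to R_t[l]\to E\to R_t[l]\to0,\qquad E=R_t[l-m]\oplus R_t[l+m].
\]
The number $2[X,R_t[l]]-[X,E]$ equals $m$ for $X=R_t[l]$. It equals $0$ for $X=R_t[l-m]$ and for every indecomposable $X$ outside this tube.

If $b>a$, every map $U\to R_t[b]$ therefore factors through $E$. Replacing the summand $R_t[b]$ of $V$ by $E$ gives an epimorphism onto $S(i)$ with kernel $U\oplus R_t[b]$. If $a>b$, then dually every map $R_t[a]\to V$ extends to $E$. We obtain an exact sequence ending in $S(i)$ in which the summand $R_t[a]$ of $U$ is replaced by $E$, and $V$ is replaced by $V\oplus R_t[a]$. In both cases the value of $F_i(W,\xi,-)$ increases by $m$.

Do this in turn for all $e(\xi)$ tubes in which $U$ and $V$ differ, and cancel common summands by Lemma~\ref{cancel}. The result is an element $\eta\in\cS_i(\Qu)$ with
\[
F_i(W,\xi,\eta)=F_i(W,\xi,\xi)+\sum_t|a_t-b_t|.
\]
As the step is balanced, the sum is at most $e(\xi)$. So each of its $e(\xi)$ non-zero terms equals $1$.
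\end{proof}

\begin{ex}
Let $\Qu$ be the Kronecker quiver $1\rightrightarrows2$, and let $J_h$ be the indecomposable module of dimension vector $(h+1,h)$. For distinct $t_1,\dots,t_h$ and $a_1,\dots,a_h\geq1$ put
\[
U=\bigoplus_{j=1}^hR_{t_j}[a_j],\qquad V=J_h\oplus\bigoplus_{j=1}^hR_{t_j}[a_j-1].
\]
An embedding of $\bigoplus_jR_{t_j}[1]$ into $J_h$ extends to $U$. Together with the projections it gives an injection $U\to V$, so $\xi=(U,V)\in\cS_1(\Qu)$. We have
\[
F_1(0,\xi,\eta)=\sum_{j=1}^h\bigl([R_{t_j}[a_j],\eta]-[R_{t_j}[a_j-1],\eta]\bigr)-[\tau^{-1}J_h,\eta].
\]
Each term of the sum is at most $[R_{t_j}[1],S(1)]=1$, as one sees by restricting maps to $R_{t_j}[a_j-1]$. Since $F_1(0,\xi,\xi)=0$ and $e(\xi)=h$, the step is balanced. Thus $\tilde f_1$ removes the first column of the partition and creates the summand $J_h$.
\end{ex}

\begin{ex}
Common homogeneous summands of $U$ and $V$ do occur in balanced steps. Let $\Qu$ be of type $\widetilde D_4$ with arrows $0\to1,2,3,4$, and let $R=R_t[1]$. Let $P,P',J,J'$ be the indecomposables with dimension vectors $(3;2,2,2,1)$, $(1;1,1,1,0)$, $(4;2,2,2,1)$ and $(2;1,1,1,0)$. The first two are preprojective and the last two are preinjective. There are exact sequences
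\[
0\to P'\to P\to R\to0,\qquad 0\to P'\to J'\to S(0)\to0,\qquad 0\to R\to J\to J'\to0.
\]
Since $\Ext^1(R,J')=0$, the first two give an injection $P\to R\oplus J'$. Since $\Ext^1(P,R)=0$, it lifts to $R\oplus J$. Combined with $R\to J$, the lift gives a radical injection $R\oplus P\to R\oplus J$. For $\xi=(R\oplus P,R\oplus J)$ we find
\[
F_0(0,\xi,\eta)=[P,\eta]-[\tau^{-1}J,\eta]\le[P,S(0)]=3=F_0(0,\xi,\xi).
\]
So this step is balanced, and $\tilde f_0[R\oplus P]=[R\oplus J]$.
\end{ex}

\end{document}
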